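\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\WB}{{W\!B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the profile expansion for the first nontrivial
Steklov eigenvalue, in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
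We consider the supremum of the first nontrivial Steklov eigenvalue over
domains of prescribed small volume in a Riemannian manifold. Fall and Weth
expanded this quantity in terms of the scalar curvature, locally in all
dimensions and globally on closed surfaces. We obtain both expansions from one
short argument, which needs no quantitative isoperimetric inequality, no
convergence of eigenfunctions and no diameter estimate. The argument also
gives the global expansion in every dimension, as conjectured by Fall and
Weth. In addition, we show that the range of volumes in their local lower
bound has to be slightly reduced in dimensions at least three.
\end{abstract}

\section{Introduction}

Throughout, $(\M,g)$ is a connected complete Riemannian manifold of dimension
$N\ge2$ with scalar curvature $S$. A \emph{domain} is a bounded connected open
set $\Om\subset\M$ with nonempty smooth boundary. Its Steklov eigenvalues
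$0=\nu_1<\nu_2\le\dots$ are the numbers $\nu$ for which some nonzero harmonic
function $u$ on $\Om$ has outer normal derivative $\nu u$ on $\de\Om$. The
first nontrivial one, $\nu_2(\Om)=\nu_2(\Om,g)$, is the largest constant such
that
\begin{equation}\label{var}
\nu_2(\Om)\int_{\de\Om}u^2\le\int_\Om|\n u|^2
\qquad\text{for all $u\in H^1(\Om)$ with $\int_{\de\Om}u=0$.}
\end{equation}
Following Fall and Weth \cite{FW}, we call
\[
\WB_{\cA}(v):=\sup\{\nu_2(\Om)\::\:\Om\subset\cA\text{ a domain},\ |\Om|_g=v\}
\]
the \emph{Weinstock--Brock profile} of an open set $\cA\subset\M$. With $B$
the unit ball of $\R^N$, we always write
\[
\rho=\rho(v):=\Bigl(\frac{v}{|B|}\Bigr)^{1/N}
\qquad\text{and}\qquad \gamma:=\frac1{2N(N+2)}.
\]
Brock's theorem \cite{Brock}, which goes back to Weinstock \cite{Weinstock}
for simply connected planar domains, says that $\WB_{\R^N}(v)=1/\rho$. Balls
are also optimal in noncompact rank one symmetric spaces \cite{BS}, but not
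always on the sphere \cite{CR}. On a general manifold, the local effect of
curvature is described by the following version of \cite[Theorem 1.1]{FW}.
Here $\tau(p)$ is the operator norm of the trace-free Ricci tensor
$\Ric^\circ=\Ric-\frac SNg$ at $p$.

\begin{thm}\label{thm:local}
Let $y_0\in\M$.
\begin{itemize}
\item[(i)] As $v\to0$, we have
$\WB_\M(v)\ge\frac1\rho+\gamma S(y_0)\rho+O(\rho^2)$.
\item[(ii)] Given $\e>0$, every sufficiently small $R>0$ satisfies
\begin{align}
\WB_{B_g(y_0,R)}(v)&\le\frac1\rho+\bigl(\gamma S(y_0)+\e\bigr)\rho
&&\text{for }0<v<|B_g(y_0,R)|_g,\label{up}\\
\WB_{B_g(y_0,R)}(v)&\ge\frac1\rho+\bigl(\gamma S(y_0)-\e\bigr)\rho
&&\text{for }0<v<\bigl(1-\tau(y_0)R^2\bigr)|B_g(y_0,R)|_g.\label{low}
\end{align}
\end{itemize}
\end{thm}

In \cite{FW}, part (ii) is stated, for some $R=r_\e$, without the factor
$1-\tau(y_0)R^2$. This factor equals $1$ on surfaces and on Einstein
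manifolds. In general the statement without it is false, as we prove in
Proposition~\ref{pro:range}: a domain which almost fills the ball has no room
to adapt its shape to the Ricci tensor.

The second theorem is global. For closed surfaces it is
\cite[Theorem 1.2]{FW}. For closed manifolds of dimension $N\ge3$ it was
conjectured there, and we know of no earlier proof.

\begin{thm}\label{thm:global}
For every nonempty bounded open set $\cA\subset\M$, and in particular for
$\cA=\M$ if $\M$ is closed,
\[
\WB_\cA(v)=\frac1\rho+\frac{\sup_\cA S}{2N(N+2)}\,\rho+o(\rho)
\qquad\text{as $v\to0$.}
\]
\end{thm}

A comparison principle follows at once.

\begin{cor}
For $i=1,2$, let $\cA_i$ be a nonempty bounded open subset of a complete
$N$-dimensional manifold with scalar curvature $S_i$. If
$\sup_{\cA_1}S_1<\sup_{\cA_2}S_2$, then $\WB_{\cA_1}(v)<\WB_{\cA_2}(v)$ for
all sufficiently small $v>0$.
\end{cor}

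Let us compare the proof with the one in \cite{FW}. There, the numerator and
the denominator of a Rayleigh quotient are estimated separately. The errors
involve the symmetric difference of $\Om$ and a ball, which is then controlled
by the quantitative weighted isoperimetric inequality of Brasco, De Philippis
and Ruffini \cite{BDR}. The global result rests on a further diameter
estimate, which is not available for $N\ge3$. We merge numerator and
denominator into the integral over $\Om$ of a single function $H$. Near the
center of $\Om$, the function $H-1$ is negative inside the geodesic ball of
the same volume and positive outside it, except on a very thin shell. This
compares $\Om$ with the ball directly, whatever its shape. Far from the
center, $H$ is bounded, so we only need that little volume lies there. This
follows from \eqref{var} and the Sobolev inequality. For the lower bound, we
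complete a square instead of passing to limits of eigenfunctions.

Several ideas are borrowed. Centering the test functions and exchanging
$\Om\setminus B$ for $B\setminus\Om$ is Weinberger's method
\cite{Weinberger}. Coordinate test functions are used in \cite{Brock}. Our
vector field is a truncation of the field $|x|x$, which serves as a
calibration in \cite{BDR} and \cite{FW}. From \cite{FW} we also take the use
of ellipsoids adapted to the Ricci tensor, and the choice of a center as a
critical point of a truncated distance functional. That a large $\nu_2$ forces
the boundary measure to concentrate was observed, in another form, by Colbois
and Girouard \cite{CG}. No result of these papers is needed in the proofs.

Section~\ref{s:ell} contains the only curvature computation and the lower
bound. Section~\ref{s:up} gives the upper bound. In Section~\ref{s:profile} we
deduce the two theorems and discuss the range of volumes in \eqref{low}.

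\medskip\noindent\emph{General notation.}
$B_g(p,r)$ is the open geodesic ball. Integrals over subsets of $\M$ and over
their boundaries refer to the measures induced by $g$. A symmetric matrix $T$
is identified with the quadratic form $T(x)=x\cdot Tx$. The letter $C$ denotes
positive constants which may change from line to line and never depend on the
domain or its volume.

\section{Expansions for small geodesic balls and ellipsoids}\label{s:ell}

Fix $p\in\M$, identify $T_p\M$ isometrically with $\R^N$, and let
$x=\Exp_p^{-1}$ be normal coordinates. In this section all curvatures are
evaluated at $p$. Let $K(x,a)$ be the sectional curvature of the plane spanned
by $x,a\in\R^N$, multiplied by $|x\wedge a|^2$. Then $K(\cdot,a)$ is a
quadratic form with trace $\Ric(a)$, and $K(a,a)=0$. We use the classical
expansions (see \cite[\S II.8]{Chavel})
\begin{equation}\label{normal}
\sqrt{\det g}=1-\tfrac16\Ric(x)+O(|x|^3),\qquad
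g^{ij}a_ia_j=|a|^2+\tfrac13K(x,a)+O(|x|^3|a|^2).
\end{equation}
We also use the following euclidean integrals, where $T$ is a quadratic form
and $|a|=1$:
\begin{equation}\label{moments}
\int_BT=\frac{|B|\tr T}{N+2},\qquad
\int_{\de B}(a\cdot z)^2=|B|,\qquad
\int_{\de B}(a\cdot z)^2\,T(z)=|B|\,\frac{\tr T+2T(a)}{N+2}.
\end{equation}
For a fixed trace-free symmetric matrix $A$ and small $r>0$, put
\[
L:=e^{r^2A},\qquad E_r:=\Exp_p(rLB),\qquad
\Lambda_p(\rho):=\frac1\rho+\gamma S(p)\rho .
\]
Let $h$ be the metric on $\overline B$ obtained by pulling back $r^{-2}g$
under $z\mapsto\Exp_p(rLz)$. Note that $\det L=1$ and
$h_{ij}=\delta_{ij}+O(r^2)$.

\begin{lem}\label{lem:exp}
Let $v=|E_r|_g$ and $\ell=a\cdot x$ with $|a|=1$. As $r\to0$, we have
\begin{equation}\label{vol}
v=|B|r^N\Bigl(1-\frac{Sr^2}{6(N+2)}+O(r^3)\Bigr),\qquad
\int_{\de E_r}\ell^2=\rho v\bigl(1+O(\rho^2)\bigr)
\end{equation}
and
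\begin{equation}\label{quot}
\frac{\int_{E_r}|\n\ell|^2}{\int_{\de E_r}\ell^2}
=\Lambda_p(\rho)+\frac{2\rho}{3(N+2)}
\Bigl(\Ric^\circ(a)-3(N+1)A(a)\Bigr)+O(\rho^2),
\end{equation}
uniformly in $a$ and for $p$ in compact sets.
\end{lem}

\begin{proof}
Integrating \eqref{normal} over $rLB$ with the help of \eqref{moments} gives
the formula for $v$ and
\begin{equation}\label{energy}
\int_{E_r}|\n\ell|^2=v\Bigl(1+\frac{r^2\Ric(a)}{3(N+2)}+O(r^3)\Bigr).
\end{equation}
By the coarea formula for the function $|z|$, the area element of $h$ on
$\de B$ is $d\sigma_h=\sqrt{\det h}\,(h^{ij}z_iz_j)^{1/2}d\sigma$, where
$d\sigma$ is the euclidean one. Since $K(z,z)=0$, we have
$h^{ij}z_iz_j=|L^{-1}z|^2+O(r^3)=1-2r^2A(z)+O(r^3)$ on $\de B$. Hence
\begin{equation}\label{area}
d\sigma_h=\Bigl(1-\frac{r^2}6\Ric(z)-r^2A(z)+O(r^3)\Bigr)d\sigma .
\end{equation}
Moreover, $\ell=r\,La\cdot z$ and $|La|^2=1+2r^2A(a)+O(r^4)$. Thus
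\eqref{moments} yields
\begin{align}
\int_{\de E_r}\ell^2
&=|B|r^{N+1}\Bigl(1+2r^2A(a)
-\frac{r^2}{N+2}\Bigl[\frac S6+\frac{\Ric(a)}3+2A(a)\Bigr]+O(r^3)\Bigr)
\nonumber\\
&=rv\Bigl(1-r^2\,\frac{\Ric(a)-6(N+1)A(a)}{3(N+2)}+O(r^3)\Bigr).\label{bdry}
\end{align}
By the formula for $v$, we have
$\frac1r=\frac1\rho-\frac{S\rho}{6N(N+2)}+O(\rho^2)$, which completes the
proof of \eqref{vol}. To get \eqref{quot}, divide \eqref{energy} by
\eqref{bdry}, write $\Ric(a)=\frac SN+\Ric^\circ(a)$, and note that
$\frac{2}{3N(N+2)}-\frac1{6N(N+2)}=\gamma$.
\end{proof}

There are two ways to remove the middle term in \eqref{quot}. The first is to
take $A=0$, multiply by the denominator and sum over an orthonormal basis of
vectors $a$. In view of \eqref{vol} and $\tr\Ric^\circ=0$, this gives the
following.

\begin{cor}\label{cor:ball}
Let $B_r=B_g(p,r)$ and $v=|B_r|_g$. Uniformly for $p$ in compact sets,
\[
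\int_{B_r}\sum_{i=1}^N|\n x^i|^2
=\bigl(\Lambda_p(\rho)+O(\rho^2)\bigr)\int_{\de B_r}|x|^2,
\qquad \int_{\de B_r}|x|^2=N\rho v\bigl(1+O(\rho^2)\bigr).
\]
\end{cor}

The second way is to choose $A$ appropriately.

\begin{pro}\label{pro:low}
Let $A=\frac{\Ric^\circ}{3(N+1)}$ and $v=|E_r|_g$. Then
$\nu_2(E_r)\ge\Lambda_p(\rho)-C\rho^2$ for small $r$.
\end{pro}

\begin{proof}
Let $\mu$ be the least Rayleigh quotient of a nonzero linear function on
$(B,h)$. By \eqref{quot} and scaling,
$\mu=r\Lambda_p(\rho)+O(r^3)=1+O(r^2)$. Since $\nu_2(B,h)=r\nu_2(E_r)$, it
suffices to show that $\nu_2(B,h)\ge\mu-Cr^4$.

Let $\cH=\{u\in H^1(B):\int_{\de B}u\,d\sigma=0\}$, with the euclidean norm
$\|u\|=\|\n u\|_{L^2(B)}$. The bilinear forms
\[
Q(u,w)=\int_B\langle\n u,\n w\rangle_h\,dv_h-\mu\int_{\de B}uw\,d\sigma_h,
\qquad
Q_0(u,w)=\int_B\n u\cdot\n w\,dz-\int_{\de B}uw\,d\sigma
\]
differ on $\cH$ by at most $Cr^2\|u\|\|w\|$. Write $u\in\cH$ as $\ell+w$,
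where $\ell$ is linear and $w$ is orthogonal to all affine functions in
$L^2(\de B,d\sigma)$. Then $Q(\ell,\ell)\ge0$ by the choice of $\mu$. The
Steklov eigenvalues of the euclidean ball are $k=0,1,2,\dots$, with the
homogeneous harmonic polynomials of degree $k$ as eigenfunctions. Hence
$Q_0(\ell,w)=0$ and $Q_0(w,w)\ge\frac12\|w\|^2$. For small $r$, it follows
that
\[
Q(u,u)\ge\tfrac14\|w\|^2-Cr^2\|\ell\|\|w\|\ge-Cr^4\|\ell\|^2
\ge-Cr^4\int_{\de B}u^2\,d\sigma_h,
\]
where we used $\|\ell\|^2=\int_{\de B}\ell^2d\sigma\le\int_{\de B}u^2d\sigma$.
So the Rayleigh quotient of $(B,h)$ is at least $\mu-Cr^4$ on $\cH$. As $\cH$
has codimension one in $H^1(B)$, the max-min principle gives
$\nu_2(B,h)\ge\mu-Cr^4$.
\end{proof}

The ellipsoids in \cite{FW} have $N+2$ in place of $N+1$. That value results
if the term $r^2A(z)$ in \eqref{area} is left out.

\section{An upper bound for $\nu_2$ on domains of small volume}\label{s:up}

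Both the local and the global upper bound are contained in the following
statement.

\begin{thm}\label{thm:up}
Let $\cA\subset\M$ be bounded and open, and let $\e>0$. There is $v_\e>0$ such
that every domain $\Om\subset\cA$ of volume $v<v_\e$ satisfies
\[
\nu_2(\Om)\le\frac1\rho+\Bigl(\gamma\sup_\Om S+\e\Bigr)\rho .
\]
\end{thm}

We may assume that $\M$ is closed. Otherwise we replace $\M$ by the double of
a domain containing $\overline\cA$, with any smooth metric that agrees with
$g$ near $\overline\cA$. All estimates below are then uniform in the base
point $p\in\M$.

Given $p$, put $d=\dist(p,\cdot)$, and let $X=d\,\n d=x^i\de_i$ be the radial
field in normal coordinates at $p$. Since $\sqrt{\det g}$ is smooth with
vanishing differential at $x=0$, we get from \eqref{normal} that
\begin{equation}\label{rough}
\Div X=N+x^i\de_i\log\sqrt{\det g}=N+O(d^2),\qquad
\sum_{i=1}^N|\n x^i|^2=N+O(d^2).
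\end{equation}
Fix $\delta>0$, less than half the injectivity radius of $\M$, such that both
error terms in \eqref{rough} have modulus at most $\frac18$ for $d\le\delta$.
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\delta]$
and $\chi=0$ on $[2\delta,\infty)$. Our test functions are the components of
the smooth map
\[
F_p:=\chi(d)\,x:\M\to T_p\M\cong\R^N,
\]
extended by zero where $d\ge2\delta$. We first choose $p$.

\begin{lem}\label{lem:center}
Let $s=\frac{2N}{N-1}$. If $\Om$ is a domain of volume $v$ with
$\nu_2(\Om)\ge\frac1{2\rho}$, then there is $p\in\M$ with
\[
\int_{\de\Om}F_p=0\qquad\text{and}\qquad\int_\Om d^s\le C\rho^sv .
\]
\end{lem}

\begin{proof}
The function $D(p,y)=\int_0^{\dist(p,y)}t\chi(t)\,dt$ is smooth on
$\M\times\M$ and comparable to $\dist(p,y)^2$. Its gradient in $p$ is
$-F_p(y)$. Let $p$ minimize $\int_{\de\Om}D(p,\cdot)$ over $\M$. Then
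$\int_{\de\Om}F_p=0$.

Fix, independently of $\Om$, a smooth embedding $\iota:\M\to\R^k$. It is
bi-Lipschitz because $\M$ is compact. Let $b\in\R^k$ be the mean of $\iota$
over $\de\Om$, and let $\iota(p')$ be a point of $\iota(\M)$ nearest to $b$.
Then $|\iota-\iota(p')|\le2|\iota-b|$ on $\M$. By the minimality of $p$ and by
\eqref{var}, applied to the components of $\iota-b$,
\begin{equation}\label{second}
\int_{\de\Om}d^2\le C\int_{\de\Om}D(p',\cdot)\le C\int_{\de\Om}|\iota-b|^2
\le\frac{Cv}{\nu_2(\Om)}\le C\rho v .
\end{equation}
Lipschitz functions on the closed manifold $\M$ satisfy the Sobolev inequality
$\|u\|_{L^{N/(N-1)}}\le C\int_\M(|\n u|+|u|)$, see \cite[Chapter 2]{Aubin}.
Taking $u=d^2\,(1-\dist(\cdot,\Om)/t)_+$ and letting $t\to0$, we obtain
\[
\Bigl(\int_\Om d^s\Bigr)^{1-\frac1N}\le C\int_{\de\Om}d^2+C\int_\Om d .
\]
Define $m>0$ by $\int_\Om d^s=m^sv$. The left-hand side equals
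$m^2v^{1-1/N}$. By \eqref{second} and H\"older's inequality, the right-hand
side is at most $C(\rho+m)v$. Hence $m^2\le C\rho(\rho+m)$, and so
$m\le C\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
Suppose that $\Om$ violates the inequality. We show that this is impossible
for small $v$, allowing constants to depend on $\e$. For small $v$,
Lemma~\ref{lem:center} applies, and its point $p$ satisfies
\begin{equation}\label{tail}
\dist(p,\Om)\le C\rho,\qquad|\Om\cap\{d>\delta\}|_g\le C\rho^sv .
\end{equation}
In particular $S(p)\le\sup_\Om S+C\rho$, so that for small $v$
\[
\nu_2(\Om)\ge\lambda:=\Lambda_p(\rho)+\tfrac\e2\rho>0 .
\]
Let $B_r=B_g(p,r)$ be the ball of volume $v$. By \eqref{vol},
$r=\rho(1+O(\rho^2))$ and $\lambda r=1+O(r^2)$, and we may assume that
$2r<\delta$. Define a Lipschitz vector field and a function on $\M$ by
\[
V:=\chi(d)^2\min\{d,2r\}\,X,\qquad
H:=\lambda\Div V-\sum_{i=1}^N|\n F_p^i|^2 .
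\]
Since $|V|\le|F_p|^2$, the divergence theorem and \eqref{var} give
\begin{equation}\label{HOm}
\int_\Om H\le\sum_{i=1}^N
\Bigl(\lambda\int_{\de\Om}(F_p^i)^2-\int_\Om|\n F_p^i|^2\Bigr)\le0 .
\end{equation}
On $\de B_r$, the field $V$ is $|x|^2$ times the outer unit normal. Hence, by
Corollary~\ref{cor:ball},
\begin{equation}\label{HB}
\int_{B_r}H=\bigl(\lambda-\Lambda_p(\rho)+O(\rho^2)\bigr)\int_{\de B_r}|x|^2
=\Bigl(\frac{N\e}2+O(\rho)\Bigr)\rho^2v .
\end{equation}
As $\Om$ and $B_r$ have the same volume,
\begin{equation}\label{swap}
\int_\Om H-\int_{B_r}H
=\int_{\Om\setminus B_r}(H-1)+\int_{B_r\setminus\Om}(1-H).
\end{equation}
For small $v$, we read off from \eqref{rough} that
\begin{align*}
H-1&=(N+1)\Bigl(\frac dr-1\Bigr)+O(r^2)&&\text{where }d<2r,\\
H-1&\ge2\lambda r\bigl(N-\tfrac18\bigr)-N-\tfrac98>0
&&\text{where }2r<d\le\delta,\\
|H-1|&\le C&&\text{where }d>\delta .
\end{align*}
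The last line holds because there $\lambda V=2\lambda r\,\chi(d)^2X$. Thus the
integrands on the right of \eqref{swap} can be negative on two sets only. One
is a shell $\{|d-r|\le Cr^3\}$, which has volume $O(\rho^2v)$ and on which
$H-1=O(\rho^2)$. The other is $\Om\cap\{d>\delta\}$, which is controlled by
\eqref{tail}. Combining \eqref{HOm}, \eqref{HB} and \eqref{swap}, we arrive at
\[
0\ge\int_\Om H\ge\int_{B_r}H-C(\rho^4+\rho^s)v
\ge\Bigl(\frac{N\e}2-C\rho-C\rho^{s-2}\Bigr)\rho^2v .
\]
Since $s>2$, this fails for small $v$.
\end{proof}

\section{Local and global asymptotics of the profile}\label{s:profile}

In this section, $E_r$ denotes the ellipsoids of Proposition~\ref{pro:low}.
Their volume is continuous in $r$, and they shrink to their center as $r\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The upper bound follows from Theorem~\ref{thm:up}. For each $p\in\cA$,
Proposition~\ref{pro:low} gives
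$\liminf_{v\to0}\rho^{-1}(\WB_\cA(v)-\rho^{-1})\ge\gamma S(p)$. Now take the
supremum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (i) is Proposition~\ref{pro:low} with $p=y_0$. Inequality \eqref{up}
follows from the continuity of $S$ and Theorem~\ref{thm:up}, applied with
$\cA=B_g(y_0,1)$ and $\e/2$.

For \eqref{low}, we only have to check that the ellipsoids $E_r$ contained in
$B_g(y_0,R)$ realize all the stated volumes. We have $E_r\subset B_g(y_0,R)$
for $r\le r_*:=Re^{-\|A\|R^2}$, where $\|A\|=\frac{\tau(y_0)}{3(N+1)}$. If
$\tau(y_0)=0$, then $E_{r_*}=B_g(y_0,R)$. Otherwise \eqref{vol} gives, for
small $R$,
\[
\frac{|E_{r_*}|_g}{|B_g(y_0,R)|_g}=1-N\|A\|R^2+O(R^3)\ge1-\tau(y_0)R^2 .
\qedhere
\]
\end{proof}

It remains to explain why \eqref{low} cannot be asserted for all volumes. The
hypotheses of the next proposition hold, for instance, on the product of a
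surface with a flat torus of dimension $N-2\ge1$, at any point where neither
the Gauss curvature of the surface nor its differential vanishes.

\begin{pro}\label{pro:range}
Suppose that $\tau(y_0)>0$ and that $y_0$ is not a local maximum point of $S$.
If $\e>0$ is small, then there is no $R>0$ for which both inequalities in
Theorem~\ref{thm:local}(ii) hold for all $v\in(0,|B_g(y_0,R)|_g)$.
\end{pro}

\begin{proof}
Take $p=y_0$ and a unit vector $a$ with
$\theta:=-\frac{2\Ric^\circ(a)}{3(N+2)}>0$. Put $\ell=a\cdot x$,
$X=x^i\de_i$, $B_R=B_g(y_0,R)$ and $\rho_R=\rho(|B_R|_g)$. Let $R$ be small,
and let $\Om_k\subset B_R$ be domains with $|\Om_k|_g\to|B_R|_g$. The means
$c_k$ of $\ell$ over $\de\Om_k$ are bounded. Since $|X|\le R$ on
$\overline{B_R}$, we have, as $k\to\infty$,
\[
\int_{\de\Om_k}(\ell-c_k)^2
\ge\frac1R\int_{\Om_k}\Div\bigl((\ell-c_k)^2X\bigr)
=\int_{\de B_R}(\ell-c_k)^2+o(1).
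\]
By \eqref{area}, the mean of $\ell$ over $\de B_R$ is $O(R^3)$. The last
integral is therefore at least $(1-CR^4)\int_{\de B_R}\ell^2$. Using
\eqref{var}, and \eqref{quot} with $A=0$, we find $R_0>0$ such that for all
$R\le R_0$ and all such sequences
\[
\limsup_{k\to\infty}\nu_2(\Om_k)
\le\Lambda_{y_0}(\rho_R)-\theta\rho_R+C\rho_R^2
\le\Lambda_{y_0}(\rho_R)-\tfrac\theta2\rho_R .
\]
So if $R\le R_0$ and $\e<\theta/2$, the lower bound fails for $v$ close to
$|B_R|_g$. Finally, choose $y_1\in B_{R_0}$ with $S(y_1)>S(y_0)$. If $R>R_0$
and $\e<\gamma(S(y_1)-S(y_0))$, the upper bound fails for small $v$, by
Proposition~\ref{pro:low} with $p=y_1$.
\end{proof}

\end{document}
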